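\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Finite-sample validity of unadjusted $t$- and $F$-tests in covariate-adaptive randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two sample $t$-test is widely held to be conservative when the covariates balanced by the randomization are left out of the analysis. Apart from the case of perfect balance with a common variance, this has been justified by simulation and asymptotics. We settle the finite-sample question in the normal linear model. At any two-sided level up to $0.083$, the test keeps its level given the allocation, whatever the covariate effects, if and only if the Mahalanobis imbalance between the arms is at most one. A corresponding criterion is proved for $F$-tests and for partially adjusted analyses. We also give a sharp bound on the expected imbalance that guarantees unconditional validity. It follows that the 5\% test is valid under stratified permuted blocks of size four or more, with any number of strata, as soon as each stratum has two complete blocks. Under Pocock and Simon's minimization it is valid beyond a sample size that does not depend on the covariate effects. For complete blocks, validity is extended to arbitrary stratum variances. The level $0.083$ cannot be increased in the first or the last result.
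\end{abstract}

\section{Introduction}

Most clinical trials control the distribution of a few prognostic factors across the treatment arms at the time of allocation. The usual tools are permuted blocks within strata \cite{Zelen}, minimization \cite{Taves,PS}, and procedures that combine the two aims \cite{HuHu}. The factors are then often dropped from the analysis, and the arms are compared by an ordinary $t$- or $F$-test.

Birkett \cite{Birkett} and Forsythe \cite{Forsythe} found by simulation that this practice is conservative. Shao et al.\ \cite{SYZ} proved it asymptotically for the stratified biased coin, and Ma et al.\ \cite{MHZ} did so for a class that includes minimization. The theory now covers much wider families of designs and outcome distributions \cite{BCS,MQLH,Zhang,ZhaoHu}. However, these results concern the limit of the Type I error. The limit equals the nominal level when the covariates have no effect and is arbitrarily close to it when the effects are weak. Hence the asymptotic theory does not show that the test has its nominal level at any sample size.

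Much less is known in finite samples. If the arms are perfectly balanced and the errors are normal with a common variance, the omitted covariates only enlarge the residual sum of squares, and conservativeness is immediate; see Matts and Lachin \cite{ML} for the effect of ignoring blocks. Unfinished blocks and minimization leave some imbalance, which enters the numerator of the statistic as well. Senn \cite{Senn} computed the resulting conditional size when the variances are known. An inequality of Kaplan and Liu \cite{KL} for biased normal estimators, in which the level $0.083$ appears, corresponds to the known-variance, two-arm limit of our first theorem. For unequal variances, Box \cite{Box} studied the two-way layout, and Bakirov and Sz\'ekely \cite{BS} proved that the one sample $t$-test is conservative at levels up to $0.083$. Their theorem covers the paired analysis of matched pairs, but not the unadjusted test, whose critical value has twice as many degrees of freedom.

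This paper determines when the unadjusted test is valid with no approximation. We give a necessary and sufficient condition on the realized allocation, a sharp sufficient condition on the expected imbalance of a design, and an extension to stratum-specific variances.

Section 2 describes the model and states the first two results. Section 3 applies them to common designs, and Section 4 treats unequal variances. Section 5 gives a valid test for allocations that fail the condition, and Section 6 concludes. All proofs are in the Appendix.

\section{Unadjusted Tests under Linear Models}

\subsection{Framework and Notation}

A trial allocates $n$ patients to $q+1$ arms. Let $T$ be the $n\times q$ matrix of indicators of the first $q$ arms. Let $W$ contain the intercept and any covariates used in the analysis, and let $X$ contain the other covariates. The responses satisfy
\begin{equation}\label{model}
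Y=W\gamma+T\tau+X\beta+\sigma\varepsilon,\qquad \varepsilon\sim N(0,I_n),
\end{equation}
with $\varepsilon$ independent of $(W,T,X)$. The allocation may depend on the covariates in any way. The columns of $X$ may be continuous variables or indicators of margins or strata.

Let $\cE$ be the orthogonal complement of the column space of $W$, and let $\cT\subset\cE$ be the projection onto $\cE$ of the column space of $T$. We write $P_\cE$ and $P_\cT$ for the orthogonal projections, and assume that $\nu=\dim\cE-q\ge1$. We also assume that $\dim\cT=q$. If a design can produce a degenerate allocation, such as an empty arm, the test does not reject on that event and the imbalance measures below are set to zero.

\subsection{Working Model and Test}

The working model is \eqref{model} without the term $X\beta$. The hypothesis $H_0:\tau=0$ is rejected when
\[
F=\frac{\|P_\cT Y\|^2/q}{\|(P_\cE-P_\cT)Y\|^2/\nu}>c,
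\]
where $c$ is the upper $\alpha$ quantile of the $F_{q,\nu}$ distribution. For $q=1$ this is the two-sided $t$-test. Throughout, we put
\[
r=\frac{qc}{\nu},\qquad p=\frac{r}{1+r},\qquad \alpha^*=P(\chi_1^2>3)=0.0832\ldots.
\]
Thus $p$ is the upper $\alpha$ quantile of the Beta$(q/2,\nu/2)$ distribution.

\subsection{Main Results}

The imbalance in the direction $\beta$, and the overall imbalance, are measured by
\[
R_\beta^2=\frac{\|P_\cT X\beta\|^2}{\|P_\cE X\beta\|^2},\qquad
M=\frac{q+\nu}{q}\,\max_\beta R_\beta^2,
\]
with $0/0=0$. The quantity $M$ can be computed before any response is observed.

\begin{remark}
For two arms and no adjustment,
\[
M=\frac{n_1n_0}{n}(\bar x_1-\bar x_0)^\top S^{-}(\bar x_1-\bar x_0),
\]
where $n_k$ and $\bar x_k$ are the size and covariate mean of arm $k$, and $S$ is the sample covariance matrix of all $n$ covariate vectors. This is the Mahalanobis criterion of Morgan and Rubin \cite{MR}. It is bounded by the loss of the design \cite{Atkinson}, which is the number of patients' worth of information lost through imbalance.
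\end{remark}

We first consider the size given the allocation. Define
\[
c^*=\max\left\{1,\ \frac{\nu(q+2)}{q(\nu+2)}\right\}.
\]

\begin{theorem}\label{thm1}
Under model \eqref{model} and $H_0$, conditionally on $(W,T,X)$, the following hold.
\begin{enumerate}
\item[(i)] If $M\le1$ and $c\ge c^*$, the rejection probability is at most $\alpha$ for all $\gamma,\beta,\sigma$. It is less than $\alpha$ if, in addition, $c>1$ and $P_\cE X\beta\ne0$.
\item[(ii)] If $M>1$, the rejection probability exceeds $\alpha$ for some $\beta$.
\item[(iii)] If $M=1$, $q\le\nu$ and $c<c^*$, the rejection probability exceeds $\alpha$ for some $\beta$.
\end{enumerate}
The inequality $c\ge c^*$ holds for every $\nu$ if $q=1$ and $\alpha\le\alpha^*$, or if $q\ge2$ and $\alpha\le0.067$.
\end{theorem}

At the usual levels, therefore, the test is valid for all covariate effects if and only if $M\le1$. The threshold does not depend on the sample size or on the number of covariates. By (iii), the constant $\alpha^*$ cannot be increased for the $t$-test: if $\alpha>\alpha^*$, then $c<3\nu/(\nu+2)$ for large $\nu$.

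Many designs allow $M>1$ with positive probability, and we next turn to their unconditional size. Put $\kappa=\|P_\cE X\beta\|^2/(2\sigma^2)$, which does not involve the allocation. Under $H_0$ the conditional rejection probability is a function $\psi(\kappa,R_\beta^2)$. Its value $\psi(\kappa,0)\le\alpha$ is the size under perfect balance.

\begin{theorem}\label{thm2}
Suppose that $\nu\ge2$ and $\alpha\le\alpha^*$. Then, for all $\kappa\ge0$ and $R^2\in[0,1]$,
\begin{equation}\label{linear}
\psi(\kappa,R^2)\le\alpha-\{\alpha-\psi(\kappa,0)\}\left(1-\frac{R^2}{\alpha p}\right).
\end{equation}
Consequently, the test has size at most $\alpha$ under every design that satisfies
\begin{equation}\label{moment}
\Ex[R_\beta^2\mid W,X]\le\alpha p\qquad\text{for all }\beta.
\end{equation}
\end{theorem}

For the 5\% $t$-test in a large trial, \eqref{moment} asks that $n\Ex[R_\beta^2\mid W,X]$ be at most about $0.19$. It is imposed one direction at a time, so it can hold when $M$ is typically much larger than one. Armstrong et al.\ \cite{AKP} use a similar second moment bound on a random bias when the variance is known.

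\begin{remark}
The constant $\alpha p$ cannot be increased. As $\sigma\to0$, the ratio $\|P_\cT Y\|^2/\|P_\cE Y\|^2$ tends to $R_\beta^2$. A design that gives $R_\beta^2$ a value slightly above $p$ with probability slightly above $\alpha$, and the value zero otherwise, is therefore anti-conservative. With two arms, such a design is obtained from two orthogonal allocations and a suitable continuous covariate.
\end{remark}

\begin{remark}
Replacing $Y$ by $Y-T\tau$ turns each validity statement into a coverage statement for the usual confidence set. If a two-arm design is symmetric in the arm labels, the $t$-statistic has a symmetric null distribution. Unconditional validity then extends to the one-sided test at level $\alpha/2$.
\end{remark}

\section{Test Size under Some Common Designs}

In this section there are two arms and $W$ is the intercept, so the test is the two sample $t$-test with $\nu=n-2$.

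\subsection{Stratified Permuted Blocks}

Let $X$ consist of the stratum indicators, so that the stratum means are arbitrary. Each block has even size $s$ and is divided equally between the arms. The last block of a stratum may be unfinished. Let $n_j$ be the size of stratum $j$.

\begin{corollary}\label{cor1}
Under stratified permuted blocks, conditionally on the covariates, the following hold.
\begin{enumerate}
\item[(i)] If $\sum_j1/n_j\le4/s^2$ and $\alpha\le\alpha^*$, the test has size at most $\alpha$ given each possible allocation.
\item[(ii)] If $s\ge4$ and $n_j\ge2s$ for all $j$, the test at level $0.05$ has size at most $0.05$, whatever the number of strata.
\end{enumerate}
\end{corollary}

For example, with blocks of four, eight patients per stratum are enough.

\subsection{Minimization and Related Procedures}

Suppose that the covariate profiles $x_1,x_2,\ldots$ are independent and identically distributed on a finite set. Give a nonnegative weight to the overall imbalance, one to each factor, and one to the strata, with at least one weight positive. Let $\phi(x)$ list the constant one, the margin indicators and the stratum indicators of $x$, each multiplied by the square root of its weight. Put
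\[
\Lambda_n=\sum_{i=1}^n(2T_i-1)\phi(x_i),
\]
so that $\|\Lambda_n\|^2$ is the weighted sum of squared imbalances. With probability $\varpi>1/2$, patient $n$ receives the arm that makes $\|\Lambda_n\|$ smaller. Ties are broken by a fair coin.

This family contains Pocock and Simon's method with the variance criterion, the stratified biased coin, and the designs of Hu and Hu \cite{HuHu}. Let $X$ have rows $\phi(x_i)^\top$. The covariate effects are then additive in the case of Pocock and Simon's method, and arbitrary if the strata have positive weight.

\begin{corollary}\label{cor2}
Let $\alpha\le\alpha^*$. There is an $n_0$, depending only on $\alpha$, $\varpi$, the weights and the covariate distribution, such that for every $n\ge n_0$ the test has size at most $\alpha$ for all $\gamma,\beta,\sigma$.
\end{corollary}

\section{Extension to Unequal Variances}

The covariates may affect the spread of the response as well as its mean. Consider $m\ge2$ complete blocks of size $s$, each containing the $K\ge2$ arms in the same fixed positive numbers. Given the allocation, the responses are independent, and a patient in block $j$ and arm $k$ has distribution
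\begin{equation}\label{hetero}
N(\mu_j+\tau_k,\ \sigma_j^2),\qquad\sigma_j>0.
\end{equation}
Stratum-specific means and variances are a special case. The working model is the one-way layout with a common variance. A fixed contrast of $\tau_1,\ldots,\tau_K$ is tested by the usual two-sided $t$-test with $\nu=ms-K$.

\begin{theorem}\label{thm3}
Under model \eqref{hetero}, if $\alpha\le\alpha^*$, the unadjusted $t$-test has size at most $\alpha$ for all $m,s,K$ and all $\mu_j,\sigma_j$.
\end{theorem}

\begin{remark}
The constant $\alpha^*$ is again the best possible. Let all means be zero, give $k$ blocks unit variance, and let the other variances tend to zero. As $m\to\infty$, the squared statistic tends in distribution to $\delta$ times a Beta$(1/2,(\delta-1)/2)$ variable, where $\delta=ks$. Expanding its density shows that it exceeds $z^2$ with probability
\[
P(\chi_1^2>z^2)+\frac{z(3-z^2)\varphi(z)}{2\delta}+O(\delta^{-2}),
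\]
where $\varphi$ is the standard normal density. The correction is positive for $0<z<\sqrt3$.
\end{remark}

\section{Adjusted Test}

Theorem \ref{thm1} is conditional on the covariates and the allocation. The working model may therefore be chosen after inspecting them, provided that the responses are not used. This gives the following rule under model \eqref{model}, at the levels listed in that theorem.
\begin{enumerate}
\item Compute $M$ for the planned working model.
\item While $M>1$, move a covariate, or a linear combination of covariates, from $X$ into $W$, and recompute $M$.
\item Apply the usual test in the resulting model.
\end{enumerate}
If the full model can be fitted with a residual degree of freedom to spare, the rule stops at the latest when all covariates have been moved. The final test has conditional size at most $\alpha$ under every randomization method, including complete randomization.

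The threshold in step 2 cannot be raised, by Theorem \ref{thm1}(ii). In particular, adjusting for a single covariate only when its imbalance is significant at the 5\% level, a practice examined by Permutt \cite{Permutt}, corresponds to a threshold near $3.84$ and does not control the conditional size.

\section{Conclusions}

In the normal linear model, the unadjusted test for treatment effect keeps its level for all covariate effects exactly when the Mahalanobis imbalance is at most one. A bound on the expected imbalance is enough for unconditional validity. This gives exact guarantees for stratified permuted blocks with unfinished blocks and for minimization.

The results have limits. Normality is used throughout; without it the $t$-test need not be exact even when the covariates have no effect. We have not determined the smallest $n_0$ in Corollary \ref{cor2}, and that corollary does not cover interactions that the design leaves unbalanced. Theorem \ref{thm3} requires complete blocks and concerns a single contrast. We have not proved its analogue for the overall $F$-test.

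\section*{Appendix: Proofs}

Put $a=q/2$ and $b=\nu/2$. Let $f_{a,\lambda}$ be the density of a unit-scale gamma variable with shape $a+N$, where $N$ is Poisson with mean $\lambda$. Under $H_0$, given $(W,T,X)$, the variables
\[
U=\frac{\|P_\cT Y\|^2}{2\sigma^2},\qquad V=\frac{\|(P_\cE-P_\cT)Y\|^2}{2\sigma^2}
\]
are independent, with densities $f_{a,\kappa R_\beta^2}$ and $f_{b,\kappa(1-R_\beta^2)}$. The test rejects when $U>rV$.

We use Craig's formula \cite{Craig} in the form
\begin{equation}\label{craig}
P(\chi_1^2>y)=\frac1\pi\int_1^\infty\frac{e^{-zy/2}}{z\sqrt{z-1}}\,dz,\qquad y\ge0.
\end{equation}
Three lemmas are proved first. The first inequality of Lemma \ref{lem1} is due to Wallace \cite{Wallace}.

\begin{lemma}\label{lem1}
If $q=1$, then $\alpha\ge P\{\chi_1^2>\nu\log(1+c/\nu)\}$. In particular, $\alpha\le\alpha^*$ implies $c\ge\nu(e^{3/\nu}-1)>3>c^*$. If $q\ge2$ and $\alpha\le0.067$, then $c\ge c^*$.
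\end{lemma}

\begin{proof}
For $q=1$, formula \eqref{craig} gives
\[
\alpha=\frac1\pi\int_1^\infty\frac{(1+zc/\nu)^{-\nu/2}}{z\sqrt{z-1}}\,dz.
\]
Now use $1+zc/\nu\le(1+c/\nu)^z$ for $z\ge1$, and apply \eqref{craig} again.

Let $q\ge2$. The median of $\chi_\nu^2$ is below $\nu$, and $c^*\le(q+2)/q$. Hence
\[
P(F_{q,\nu}>c^*)\ge P(\chi_q^2>q+2)\,P(\chi^2_\nu\le\nu)\ge\tfrac12P(\chi_q^2>q+2).
\]
Replacing $q$ by $q+2$ changes $P(\chi_q^2>q+2)$ by
\[
f_{a+1,0}(a+1)-\int_{a+1}^{a+2}f_{a+1,0}(x)\,dx,
\]
which is positive because $f_{a+1,0}$ decreases beyond $a$. The probability is $e^{-2}$ for $q=2$ and exceeds $\sqrt{10/\pi}\,e^{-5/2}>e^{-2}$ for $q=3$. Finally, $e^{-2}/2>0.067$.
\end{proof}

With $(a)_j$ the rising factorial, define
\[
G_a(x)=\sum_{j\ge0}\frac{x^j}{j!\,(a)_j},\qquad \rho_a(t)=\frac{G_{a+1}(at)}{G_a(at)}.
\]
Comparison of coefficients gives $G_a'=G_{a+1}/a$, $xG_a''+aG_a'=G_a$, and $G_a-G_{a+1}=xG_{a+2}/\{a(a+1)\}$. It follows that
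\begin{equation}\label{riccati}
t\rho_a'=a(1-\rho_a)-t\rho_a^2,\qquad
1-\rho_a(t)=\frac{t}{a+1}\,\frac{G_{a+2}(at)}{G_a(at)}.
\end{equation}

\begin{lemma}\label{lem2}
If $r\ge\max\{a/b,(a+1)/(b+1)\}$, then $\rho_a(rt)\le\rho_b(t)$ for all $t>0$. The inequality is strict if, in addition, $r>a/b$.
\end{lemma}

\begin{proof}
Write $y(t)=\rho_a(rt)$, $z(t)=\rho_b(t)$ and $\omega=tz^2/(1-z)$. We first show that
\begin{equation}\label{turan}
b<\omega<b+1.
\end{equation}
These are the Tur\'an inequalities for modified Bessel functions \cite{TN}, and a short proof is as follows. By \eqref{riccati}, $\omega=(b+1)G_{b+1}^2/(G_bG_{b+2})$, evaluated at $bt$. Since $(b)_j(b+2)_j<(b+1)_j^2$ for $j\ge1$, the Cauchy--Schwarz inequality gives $\omega<b+1$. Next, $z=\Ex[b/(b+J)]$, where $P(J=j)$ is proportional to $(bt)^j/\{j!(b)_j\}$. Thus $tz'=\mathrm{Cov}\{J,b/(b+J)\}<0$. As $tz'=(1-z)(b-\omega)$ by \eqref{riccati}, we obtain $\omega>b$.

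Subtracting the differential equations for $y$ and $z$ gives
\[
t(y-z)'+\{a+rt(y+z)\}(y-z)=-(1-z)\{b-a-(1-r)\omega\}.
\]
The last expression in braces is affine in $\omega$. It equals $rb-a\ge0$ at $\omega=b$ and $r(b+1)-(a+1)\ge0$ at $\omega=b+1$. By \eqref{turan}, the right side is nonpositive, and it is negative if $rb>a$. Therefore
\[
t^a\exp\left\{r\int_0^t(y+z)\right\}\{y(t)-z(t)\}
\]
is nonincreasing, and strictly decreasing if $rb>a$. It vanishes at $t=0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem3}
Let $\nu\ge2$ and $\alpha\le\alpha^*$. Let $Q$ be the survival function of Beta$(a,b)$ on the real line, so that $Q(p)=\alpha$. For all $h,w\ge0$,
\begin{equation}\label{chord}
Q\{p+h(1-w)\}\le Q(p+h)+w\{1-Q(p+h)/\alpha\}.
\end{equation}
\end{lemma}

\begin{proof}
The case $h=0$ is trivial. For $h>0$, put $\zeta=Q(p+h)/\alpha\in[0,1)$ and $w_1=1/(1-\zeta)$. The right side of \eqref{chord} is $\alpha\zeta+w(1-\zeta)$, which is at least one for $w\ge w_1$. It remains to treat $w\in[0,w_1]$. Let $f$ be the beta density.

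Suppose that $q=1$. Then $f$ is nonincreasing on $(0,\infty)$, so $Q$ is convex on $[0,\infty)$. Since $a\le1$, we have $Q(x)\le f(x)(1-x)/b$ for $0<x<1$. For $p\le x<1$, Lemma \ref{lem1} then gives
\[
xf(x)\ge brQ(x)=\frac c2Q(x)\ge Q(x).
\]
Thus $xQ(x)$ is nonincreasing on $[p,\infty)$, and $\zeta\le p/(p+h)$. Equivalently, $p+h(1-w_1)\ge0$. The left side of \eqref{chord} is therefore convex in $w$ on $[0,w_1]$. The inequality holds at both endpoints, so it holds throughout.

Suppose that $q\ge2$. Then $f$ is log-concave, and so are $Q$ and $1-Q$. As $f/(1-Q)$ is nonincreasing, $f(y)\le f(x)/(1-\alpha)$ for $p\le x\le y$. For $0<w\le1$, the average of $f$ over $[p+h(1-w),p+h]$ is thus at most $(1-\alpha)^{-1}$ times its average over $[p,p+h]$. This gives
\[
Q\{p+h(1-w)\}-Q(p+h)\le\frac{w\alpha(1-\zeta)}{1-\alpha}\le w(1-\zeta).
\]
For $1<w\le w_1$ we have $\zeta>0$, and log-concavity of $Q$ bounds the left side of \eqref{chord} by $\alpha\zeta^{1-w}$. This is a convex function of $w$. It equals $\alpha\zeta$ at $w=0$, and at $w_1$ it equals $\alpha\zeta^{-\zeta/(1-\zeta)}\le e\alpha<1$. Hence it lies below $\alpha\zeta+w(1-\zeta)$ on $[0,w_1]$.
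\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Psi(\theta)=P(U>rV)$ when $U$ and $V$ have densities $f_{a,a\theta}$ and $f_{b,b\theta}$, so that $\Psi(0)=\alpha$. The Poisson mixture representation gives
\[
\frac{\partial}{\partial\lambda}\int_x^\infty f_{a,\lambda}=f_{a+1,\lambda}(x),\qquad
f_{a,\lambda}(x)=\frac{e^{-\lambda-x}x^{a-1}}{\Gamma(a)}G_a(\lambda x).
\]
In particular, $af_{a+1,a\theta}(x)=xf_{a,a\theta}(x)\rho_a(\theta x)$. Differentiating in each Poisson mean, we obtain
\begin{align}
\Psi'(\theta)&=a\int_0^\infty f_{a+1,a\theta}(ry)f_{b,b\theta}(y)\,dy-br\int_0^\infty f_{a,a\theta}(ry)f_{b+1,b\theta}(y)\,dy\notag\\
&=\int_0^\infty ry\,f_{a,a\theta}(ry)f_{b,b\theta}(y)\{\rho_a(r\theta y)-\rho_b(\theta y)\}\,dy.\label{deriv}
\end{align}

(i) The condition $c\ge c^*$ is the hypothesis of Lemma \ref{lem2}, and $c>1$ means that $r>a/b$. Thus $\Psi(\theta)\le\alpha$, strictly if $c>1$ and $\theta>0$. If $M\le1$, then $R_\beta^2\le a/(a+b)$. With $\theta=\kappa(1-R_\beta^2)/b$, this implies $\kappa R_\beta^2\le a\theta$. The rejection probability increases with the Poisson mean of $U$, so it is at most $\Psi(\theta)$. Moreover, $\theta>0$ whenever $\kappa>0$.

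(ii) Let $\alpha_1$ and $\alpha_0$ be the probabilities that Beta$(a+1,b)$ and Beta$(a,b+1)$ variables exceed $p$. Then $\alpha_1>\alpha_0$ and $\alpha=(a\alpha_1+b\alpha_0)/(a+b)$. Expanding the Poisson mixture as $\kappa\to0$ gives
\[
\psi(\kappa,R^2)=\alpha+\kappa(\alpha_1-\alpha_0)\left(R^2-\frac a{a+b}\right)+O(\kappa^2).
\]
If $M>1$, choose $\beta$ with $R_\beta^2>a/(a+b)$ and multiply it by a small constant.

(iii) Here $r<(a+1)/(b+1)$. By \eqref{riccati}, as $\theta\to0$,
\[
\frac{\rho_a(r\theta y)-\rho_b(\theta y)}{\theta}\to y\left(\frac1{b+1}-\frac r{a+1}\right)>0,
\]
and the left side is bounded in absolute value by $(1+r)y$. Also $f_{a,a\theta}\le e^af_{a,a}$ for $\theta\le1$. Dominated convergence in \eqref{deriv} shows that $\Psi'(\theta)>0$ for small $\theta>0$. When $M=1$, small multiples of a maximizing $\beta$ have rejection probability $\Psi(\theta)>\alpha$.

The final assertion follows from Lemma \ref{lem1}.
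\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take the following variables, all independent: $B_0$ with the Beta$(a,b)$ law, $S_0$ gamma with shape $a+b$, $J$ Poisson with mean $\kappa$, standard exponentials $E_i$, and Bernoulli variables $\xi_i$ with mean $R^2$. Put $S_1=\sum_{i\le J}E_i$ and $U_1=\sum_{i\le J}\xi_iE_i$. By Poisson thinning, $(U,U+V)$ has the law of $(B_0S_0+U_1,S_0+S_1)$.

The test rejects when $U>p(U+V)$, that is, when
\[
B_0>p+h(1-w),\qquad h=\frac{pS_1}{S_0},\quad w=\frac{U_1}{pS_1}.
\]
We set $w=R^2/p$ if $J=0$. The law of $h$ does not depend on $R^2$, so $\Ex[Q(p+h)]=\psi(\kappa,0)$. Furthermore, $\Ex[w\mid h]=R^2/p$. Taking expectations in \eqref{chord} yields
\[
\psi(\kappa,R^2)\le\psi(\kappa,0)+\frac{R^2}{p}\left\{1-\frac{\psi(\kappa,0)}\alpha\right\},
\]
which is \eqref{linear}. The right side is nonnegative, so the bound also holds for degenerate allocations. Since $\kappa$ is fixed given $(W,X)$, the second claim follows by averaging over the allocation.
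\end{proof}

For the two corollaries, let $e=(2T_i-1)_{i\le n}$ and $D=\sum_ie_i$, and let $P_X$ be the projection onto the column space of $X$. In both cases this space contains the constants. When both arms are nonempty, we therefore have
\begin{equation}\label{loss}
\max_\beta R_\beta^2=\frac{\|P_Xe\|^2-D^2/n}{n-D^2/n}\le\frac{\|P_Xe\|^2}{n}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $D_j$ be the sum of $e_i$ over stratum $j$, so that $|D_j|\le s/2$. By \eqref{loss}, $M\le\sum_jD_j^2/n_j$, and (i) follows from Theorem \ref{thm1}.

For (ii), we may assume that there are at least two strata, since otherwise $R_\beta^2=0$. Then $\nu\ge14$. The $D_j$ are independent with mean zero. If the last block of stratum $j$ has $i$ patients, then
\[
\frac{\Ex[D_j^2]}{n_j}=\frac{i(s-i)}{(s-1)n_j}\le\frac{s}{8(s-1)}\le\frac16.
\]
Also $|D_j|\le n_j/4$, so $n-D^2/n\ge15n/16$. Let $\mu_j$ be the value of $P_\cE X\beta$ on stratum $j$. Then
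\[
\Ex[R_\beta^2\mid X]\le\frac{16}{15n}\,\frac{\sum_j\mu_j^2\,\Ex[D_j^2]}{\sum_jn_j\mu_j^2}\le\frac8{45n}<\frac{0.178}n.
\]
For $\alpha=0.05$, Lemma \ref{lem1} gives $p\ge1-e^{-3.84/\nu}\ge(3.84/\nu)(1-2/\nu)$. Hence $np\ge3.84(1-4/\nu^2)>3.76$ and $\alpha p>0.188/n$. Condition \eqref{moment} is satisfied.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We begin with a drift argument of the kind used in \cite{MLZH}. Below, $c_i$ and $C_i$ denote positive constants that do not depend on $n,\gamma,\beta,\sigma$. Let $\mathcal V$ be the span of the possible values of $\phi(x)$, and suppose that $\|\phi\|\le C_1$. Since $\Ex|v^\top\phi(x)|$ is a norm on $\mathcal V$, it is at least $c_1\|v\|$ there. Taylor's theorem and the allocation rule give
\[
\Ex\big[\|\Lambda_{n+1}\|^3\mid\Lambda_n\big]-\|\Lambda_n\|^3
\le-3(2\varpi-1)c_1\|\Lambda_n\|^2+3C_1^2(\|\Lambda_n\|+C_1)\le C_2.
\]
Thus $\Ex\|\Lambda_n\|^2\le(C_2n)^{2/3}$.

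Let $\mathcal G$ be the event that every stratum contains at least half its expected number of patients. The complement of $\mathcal G$ has exponentially small probability. On $\mathcal G$ we have $X^\top X\succeq(n/2)\Ex[\phi\phi^\top]$, and the latter matrix is positive definite on $\mathcal V$. As $X^\top e=\Lambda_n$, inequality \eqref{loss} gives
\begin{equation}\label{small}
n\,\Ex\big[\max_\beta R_\beta^2\big]\le\frac{C_3}{n}\Ex\|\Lambda_n\|^2+nP(\mathcal G^c)\to0.
\end{equation}

It remains to allow for the randomness of $\kappa$. Put $g(\kappa)=\alpha-\psi(\kappa,0)$. By \eqref{craig} and the Laplace transform of $V$,
\[
\psi(\kappa,0)=\frac1\pi\int_1^\infty\frac{(1+zr)^{-b}}{z\sqrt{z-1}}\exp\left(-\frac{\kappa zr}{1+zr}\right)dz.
\]
Hence $g$ is increasing and concave, with $g(0)=0$. Let $\kappa_0=n\,\mathrm{Var}\{\beta^\top\phi(x)\}/(2\sigma^2)$, and let $\pi_0$ be the smallest positive stratum probability. Then $\kappa\le\kappa_0/\pi_0$ almost surely, and $\kappa\ge\kappa_0/2$ on $\mathcal G$. Consequently $g(\kappa)\le g(\kappa_0)/\pi_0$, and $g(\kappa)\ge g(\kappa_0)/2$ on $\mathcal G$. By \eqref{linear},
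\[
P(F>c)-\alpha\le g(\kappa_0)\left\{\frac{\Ex[R_\beta^2]}{\pi_0\alpha p}-\frac{P(\mathcal G)}2\right\}.
\]
Lemma \ref{lem1} gives $p\ge3/(n+1)$. By \eqref{small}, the expression in braces is negative for all $\beta$ once $n$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The integral representation and the reduction to equal nonzero variances follow the approach of Bakirov and Sz\'ekely \cite{BS}. Here $\nu=ms-K\ge2$, $c$ is the squared critical value, and $p=c/(\nu+c)$.

\emph{Step 1: an integral for the size.}
Order the patients in each block by arm. Choose an orthonormal basis of $\mathbb R^s$ whose first $K$ vectors span the vectors that are constant on arms, with the first vector representing the contrast. Let $Z_{lj}$ be the $l$th coordinate of the responses in block $j$. These variables are independent with variances $\sigma_j^2$. Under the null hypothesis, $\Ex[Z_{1j}]=0$. With $\lambda=mp$, the test rejects when
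\begin{equation}\label{form}
\frac1\lambda\Big(\sum_jZ_{1j}\Big)^2-\sum_jZ_{1j}^2-\sum_{l=2}^K\sum_j(Z_{lj}-\bar Z_l)^2-\sum_{l>K}\sum_jZ_{lj}^2>0.
\end{equation}
Given the first row of $Z$, this is a symmetric convex set in the other rows. By Anderson's inequality \cite{Anderson}, we may assume that all means are zero.

The event \eqref{form} is scale invariant. We may therefore write the variances as $x_j=u_j/(1-u_j)$, where $u$ belongs to
\[
\mathcal S=\Big\{u\in[0,1)^m:\sum_ju_j=\lambda\Big\}.
\]
We allow zero variances from now on. Put
\[
C(z)=\prod_j(1+zx_j),\qquad A=\frac{zC'}\lambda-C,\qquad B=C-\frac{zC'}m.
\]
Express \eqref{form} as a quadratic form in independent standard normal variables, with matrix $\mathbf Q$. The determinant formula for a rank-one update gives
\[
\det(I-z\mathbf Q)=-AB^{K-1}C^{s-K}.
\]
The matrix $\mathbf Q$ has at most one positive eigenvalue, and $A(1)=0$. Its eigenvalues are thus $1$ and numbers $-\ell_i\le0$, so that
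\[
AB^{K-1}C^{s-K}=(z-1)\prod_i(1+z\ell_i).
\]
By \eqref{craig}, the rejection probability is
\begin{equation}\label{size}
L(u)=\frac1\pi\int_1^\infty\frac{A^{-1/2}B^{-(K-1)/2}C^{-(s-K)/2}}{z}\,dz.
\end{equation}
The functions $A,B,C$ are positive for $z>1$, and $L$ is continuous on $\mathcal S$. The terms with $l=2$ in \eqref{form} show that $\sum_i\ell_i\ge(1-1/m)\sum_jx_j$. Hence $L(u)\to0$ as $\max_ju_j\to1$, and $L$ attains its maximum on a compact subset of $\mathcal S$.

\emph{Step 2: the least favorable variances.}
Among the maximizers, take one with the smallest $\sum_ju_j^2$. Suppose that it has two distinct positive coordinates $u_1$ and $u_2$. Vary them with $u_1+u_2$ fixed. The parameter $\eta=\{(1-u_1)(1-u_2)\}^{-1}$ then ranges over an open interval around its initial value. We have
\begin{align*}
(1+zx_1)(1+zx_2)&=\eta\{1+(u_1+u_2)(z-1)\}+\eta u_1u_2(z-1)^2,\\
\eta u_1u_2&=1-\eta(1-u_1-u_2).
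\end{align*}
Thus $C$, $A$ and $B$ are affine in $\eta$. The integrand in \eqref{size} is then log-convex in $\eta$, so $L$ is convex in $\eta$. A convex function with an interior maximum is constant. Moving $u_1$ and $u_2$ closer together therefore contradicts the choice of maximizer.

So the maximizer has $k$ coordinates equal to $v=mp/k\in[p,1)$, and the rest equal to zero. With $w=1+zv/(1-v)$, we find
\[
C=w^k,\qquad A=(z-1)w^{k-1},\qquad B=w^{k-1}\{1+(1-k/m)(w-1)\}\ge w^{k-k/m}.
\]
Put $g=(\nu+1)p$ and $\delta=g/v=(\nu+1)k/m$. Then \eqref{size} gives
\[
\max_{\mathcal S}L\le H(v):=\frac1\pi\int_1^\infty\frac{w^{-(\delta-1)/2}}{z\sqrt{z-1}}\,dz.
\]
We regard $H$ as a function of a real variable $v\in[p,1)$, with $g$ fixed and $\delta=g/v\le\nu+1$. Since $H(p)=\alpha$, it suffices to prove that $H$ is nonincreasing.

\emph{Step 3: monotonicity.}
We claim that
\begin{equation}\label{gbound}
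g\ge3-\frac2{\nu+1},\qquad\text{or equivalently}\qquad c\ge3+\frac4{\nu-1}.
\end{equation}
For $\nu\ge3$, Lemma \ref{lem1} gives
\[
c\ge3+\frac{9(\nu+1)}{2\nu^2}\ge3+\frac4{\nu-1}.
\]
For $\nu=2$ we have $p=(1-\alpha)^2>7/9$, which is \eqref{gbound}. In particular, $\delta>g>2$.

Using $\log w\le(w-1)/\sqrt w$, we obtain
\[
\frac\partial{\partial v}\{(\delta-1)\log w\}
=\frac{(\delta-1)(w-1)}{v(1-v)w}-\frac\delta v\log w
\ge\frac z{1-v}\left\{\frac{\delta-1}{(1-v)w}-\frac\delta{\sqrt w}\right\}.
\]
Hence $H'(v)\le0$ if the expression in braces has nonnegative mean under the density proportional to $(z-1)^{-1/2}w^{-(\delta-1)/2}$ on $(1,\infty)$. This function is integrable because $\delta>2$. Since $(1-v)w=1+v(z-1)$, a beta integral gives
\[
\Ex[w^{-1}]=(1-v)\frac{\delta-2}{\delta-1}.
\]
By Jensen's inequality, the required mean is at least
\[
\delta-2-\delta\sqrt{(1-v)\frac{\delta-2}{\delta-1}}.
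\]
This is nonnegative exactly when $(\delta-1)(\delta-2)\ge\delta(\delta-g)$, that is, when $g\ge3-2/\delta$. The last inequality follows from \eqref{gbound} and $\delta\le\nu+1$.
\end{proof}

\end{document}
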